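\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{$Q$-polynomial double covers of distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a new family of $Q$-polynomial association schemes with an unbounded number of classes. For each odd prime power $q$ and each $d$, a double cover of the Hermitian dual polar graph ${}^2A_{2d}(q)$ generates a $Q$-bipartite scheme with $2d+1$ classes. We then show that this was the only missing family. A $Q$-bipartite scheme whose quotient is the scheme of a distance-regular graph of valency at least $3$ and diameter at least $60$ comes from a cube, a halved cube, a Johnson graph $J(2D,D)$, the bipartite double of ${}^2A_{2d-1}(q)$, a Moorhouse--Williford cover, or one of the new covers. We also find all signings of dual polar graphs of diameter at least $3$ in which the sign of a geodesic depends only on its ends.
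\end{abstract}

\section{Introduction}

Double covers of graphs are a basic source of association schemes. The classical examples are the regular two-graphs \cite{T77}, which give double covers of complete graphs. Cesarz and Williford \cite{CW} recently studied schemes generated by double covers of strongly regular graphs. They asked which schemes are generated by double covers of the classical distance-regular graphs of unbounded diameter.

This question is closely tied to the classification of $Q$-polynomial schemes with many classes. Bannai and Ito \cite[p.~312]{BI} conjectured that the primitive ones are $P$-polynomial. Apart from polygons, the imprimitive ones are $Q$-bipartite or $Q$-antipodal (see \cite{GVW}), and every $Q$-bipartite scheme is a double cover of its quotient. Dickie and Terwilliger \cite{DT} classified the $Q$-bipartite schemes of large class that are themselves $P$-polynomial. It is much less restrictive to ask only that the quotient be $P$-polynomial. Two further families then appear: the bipartite doubles of the dual polar graphs ${}^2A_{2d-1}(q)$, and the covers of symplectic dual polar graphs found by Moorhouse and Williford \cite{MW}. As noted in \cite{MW}, these were the only known families of imprimitive $Q$-polynomial schemes with unbounded class that are not $P$-polynomial.

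In this paper we construct a third such family (Theorem \ref{Qpoly}). We then determine, up to isomorphism, all $Q$-bipartite schemes whose quotient comes from a distance-regular graph of valency at least $3$ and diameter at least $60$ (Theorem \ref{main}). No symmetry is assumed, and the graph is not assumed to be classical or otherwise known. This answers the question of \cite{CW} for $Q$-bipartite covers of large diameter. For dual polar graphs we also answer it for all covers that respect geodesics (Theorems \ref{scheme} and \ref{unique}). Covers with neither property are not treated.

\section{Signed Graphs and Association Schemes}

We follow \cite{BCN} for terminology, and all schemes are symmetric. Throughout, $\Gamma$ is a distance-regular graph with diameter $d$, valency $k\geq 3$, distance function $\partial$, distance matrices $A_i$ and intersection numbers $a_i,b_i,c_i$.

\subsection{Geodesic signings}

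A \textit{signing} $\sigma$ gives each edge of $\Gamma$ a sign $\pm1$, and the sign of a walk is the product of the signs of its edges. \textit{Switching} at a vertex negates the edges on that vertex. A signing is \textit{trivial} if it can be switched to a constant one.

\begin{defn}
A signing $\sigma$ is geodesic if, for all vertices $x,y$, all shortest paths from $x$ to $y$ have the same sign. This sign is denoted $\sigma(x,y)$.
\end{defn}

Such signings are also called distance-compatible. Products and negatives of geodesic signings are geodesic. For a geodesic signing, let $S_i$ be the matrix with entry $\sigma(x,y)$ when $\partial(x,y)=i$, and $0$ elsewhere. On $V(\Gamma)\times\{\pm1\}$ we define the relations
$$R_i^{\varepsilon}=\{((x,\alpha),(y,\alpha')) : \partial(x,y)=i,\ \alpha\alpha'=\varepsilon\sigma(x,y)\}\qquad(0\leq i\leq d,\ \varepsilon=\pm).$$
Then $R_1^+$ is the double cover defined by $\sigma$, and $R_0^-$ matches the two vertices of each fiber. Switching or negating $\sigma$ does not change this partition up to isomorphism.

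\subsection{$Q$-bipartite schemes}

A scheme is \textit{$Q$-polynomial} if its primitive idempotents can be ordered so that $E_j$ is an entrywise polynomial of degree $j$ in $E_1$. It is \textit{$Q$-bipartite} if in addition all Krein parameters $q_{1j}^j$ vanish, so that this polynomial has the parity of $j$.

Ideals of the Bose--Mesner algebra are spanned by primitive idempotents. This gives the following standard test, in which $G^{\circ j}$ is the $j$th entrywise power of $G$.

\begin{enumerate}
\item[(Q)] Suppose a matrix $G$ in the Bose--Mesner algebra takes distinct values on distinct relations. If $G$ spans an ideal, and $G^{\circ0},\dots,G^{\circ j}$ span an ideal for every $j$, then the scheme is $Q$-polynomial with $E_1$ a multiple of $G$.
\end{enumerate}

Let $\X$ be $Q$-bipartite and let $n$ be the rank of $E_1$. We identify the vertices with unit vectors in $\mathbb{R}^n$ whose Gram matrix $G$ is a multiple of $E_1$. The relations then correspond to the values of $\ip xy$, and the vertex set is closed under negation. The \textit{fibers} $\{x,-x\}$ form the \textit{quotient scheme}, whose relations correspond to the values of $|\ip xy|$. The quotient is $Q$-polynomial, with idempotents induced by $E_0,E_2,E_4,\dots$ (see \cite{MMW}).

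Part (b) below is Terwilliger's strongly balanced set condition \cite{Ter88}. We include the short proof.

\begin{lemma}\label{balance}
Let $\X$ be $Q$-bipartite.
\begin{enumerate}
\item[(a)] For each relation $R$ and each $j$ there is a polynomial $P_j$, of degree at most $j$ and with the parity of $j$, such that $\sum_{z:(x,z)\in R}\ip vz^j=P_j(\ip vx)$ for all vertices $v,x$.
\item[(b)] Let $x\neq\pm y$ and $\varepsilon=\pm1$. If the set $Z=\{z:\ip xz=\alpha,\ \ip yz=\varepsilon\alpha\}$ is not empty, then
\begin{equation}\label{mean}
\frac1{|Z|}\sum_{z\in Z}z=\frac{\alpha\,(x+\varepsilon y)}{1+\varepsilon\ip xy}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $G^{\circ j},G^{\circ(j-2)},\dots$ span the same space as $E_j,E_{j-2},\dots$, and this space is an ideal. This gives (a).

For (b), fix a vertex $v$ and let $W$ be the diagonal matrix with entries $\ip vz$. We have $E_iWE_j=0$ whenever $q_{1i}^j=0$, and so whenever $|i-j|\neq1$. Let $B,B'$ be the adjacency matrices of the two relations defining $Z$, with eigenvalues $\xi_i,\xi_i'$ on $E_i$. The equations $\mu_i+\mu_j'=\xi_i\xi_j'$ for $|i-j|=1$ have a solution, since they link the unknowns along two disjoint paths. With $M=\sum\mu_iE_i$ and $M'=\sum\mu_i'E_i$ we obtain $BWB'=MW+WM'$. The $(x,y)$ entry reads
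$$\sum_{z\in Z}\ip vz=M_{xy}\ip vy+M'_{xy}\ip vx.$$
As $M$ and $M'$ do not depend on $v$, the mean of $Z$ lies in the span of $x$ and $y$. Its inner products with $x$ and $y$ then determine it.
\end{proof}

\subsection{Known results on distance-regular graphs}

We write $[i]=1+b+\dots+b^{i-1}$, and we use the following results.

\begin{enumerate}
\item[(F1)] (Leonard; see \cite[\S8.1]{BCN}.) Let $\Gamma$ be $Q$-polynomial with $d\geq3$. Let $\theta_0,\dots,\theta_d$ be its eigenvalues in the $Q$-polynomial order, and let $u_0,\dots,u_d$ be the cosines of $\theta_1$. There is a number $\beta$ such that both $\Delta_j=\theta_j-\theta_{j+1}$ and $\Delta_j=u_j-u_{j+1}$ satisfy $\Delta_{j-1}+\Delta_{j+1}=\beta\Delta_j$ for $1\leq j\leq d-2$.

\item[(F2)] (Godsil \cite{Godsil}.) If $d\geq3$ and an eigenvalue other than $\pm k$ has multiplicity $m$, then $d\leq3m-4$ and $2k\leq(m-1)(m+2)$.

\item[(F3)] (Dickie \cite[Theorem 8.1.2]{Dickie}; see also \cite{MK}.) If $d\geq5$ and $\Gamma$ has more than one $Q$-polynomial ordering, then $\Gamma$ is $H(d,2)$ with $d$ even, the halved or folded $(2d+1)$-cube, or ${}^2A_{2d-1}(q)$.

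\item[(F4)] (Dickie and Terwilliger \cite{DT}.) A $Q$-bipartite distance-regular graph of valency at least $3$ and diameter $D\geq6$ is $H(D,2)$, $\frac12H(2D,2)$ or $J(2D,D)$.

\item[(F5)] (\cite[Theorems 6.4.1 and 9.4.4]{BCN}.) Let $d\geq3$ and $b\geq2$. If $\Gamma$ has no induced $K_{1,1,2}$, and $c_i=[i]$ and $a_i=a_1[i]$ for all $i\leq d$, then $\Gamma$ is a dual polar graph.
\end{enumerate}

A well-known consequence of (F3) is that a $Q$-polynomial graph with $d\geq5$ has integer eigenvalues. Otherwise Galois conjugation gives a second $Q$-polynomial ordering, yet all the graphs in (F3) have integer eigenvalues.

\section{Double covers of dual polar graphs}

The vertices of a dual polar graph are the generators of a finite classical polar space of rank $d$, with $\partial(X,Y)=d-\dim(X\cap Y)$. Its intersection numbers are
$$c_i=[i],\qquad a_i=(s-1)[i],\qquad b_i=s([d]-[i]),$$
where $(b,s)$ is $(q,1)$ for $D_d(q)$, $(q,q)$ for $B_d(q)$ and $C_d(q)$, $(q,q^2)$ for ${}^2D_{d+1}(q)$, $(q^2,q)$ for ${}^2A_{2d-1}(q)$, and $(q^2,q^3)$ for ${}^2A_{2d}(q)$.

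The $s+1$ generators on a totally isotropic $(d-1)$-space form a \textit{line}, and the lines are the maximal cliques. Each line contains a unique vertex nearest to any given vertex. Two intersecting lines lie in a \textit{quad}, which is a convex generalized quadrangle of order $(s,b)$. See \cite[\S9.4]{BCN} for these facts.

\subsection{The construction}

We will sign the following three families. The last two columns will count the positive and the negative triangles on an edge.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$\Gamma$ & form $f$ & condition & $\lambda_1$ & $\lambda_2$\\ \hline
$C_d(q)$ & alternating on $\F_q^{2d}$ & $q\equiv1\pmod4$ & $(q-1)/2$ & $(q-1)/2$\\
${}^2D_{d+1}(q)$ & symmetric, elliptic, on $\F_q^{2d+2}$ & $q$ odd & $(q^2-1)/2$ & $(q^2-1)/2$\\
${}^2A_{2d}(q)$ & Hermitian on $\F_{q^2}^{2d+1}$ & $q$ odd & $(q-1)(q+1)^2/2$ & $(q-1)(q^2+1)/2$
\end{tabular}
\end{center}

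The first row is due to Moorhouse and Williford \cite{MW}. The definition below is their Maslov index, applied to the other two forms as well. For $d=1$ we recover the Paley two-graphs and Taylor's unitary two-graphs \cite{T77}.

Let $\chi$ be the quadratic character of the underlying field. In all three cases $\chi(f(x,y))=\chi(f(y,x))$, and in the Hermitian case $\chi(\bar a)=\chi(a)$. For each generator $X$ fix a nonzero $\omega_X\in\bigwedge^dX$. If $\partial(X,Y)=i$, choose bases $x_1,\dots,x_d$ of $X$ and $y_1,\dots,y_d$ of $Y$ with $x_j=y_j$ for $j>i$. Write $x_1\wedge\dots\wedge x_d=\alpha\omega_X$ and $y_1\wedge\dots\wedge y_d=\alpha'\omega_Y$, and put
$$\sigma(X,Y)=\chi\Big(\alpha\alpha'\det\big(f(x_j,y_h)\big)_{1\leq j,h\leq i}\Big).$$
The determinant is nonzero, since $f$ pairs $X/(X\cap Y)$ nondegenerately with $Y/(X\cap Y)$. A change of bases multiplies the argument of $\chi$ by factors of the form $a^2$ or $a\bar a$. Thus $\sigma$ is well-defined, and it is symmetric.

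\begin{lemma}\label{maslov}
The restriction of $\sigma$ to the edges is a geodesic signing. After negating it if necessary, each edge lies in $\lambda_1$ positive and $\lambda_2$ negative triangles, with $\lambda_1,\lambda_2$ as in the table.
\end{lemma}

\begin{proof}
Let $\partial(X,Y)=i$, $\partial(Y,Z)=1$ and $\partial(X,Z)=i+1$. For the first claim it suffices to show that $\sigma(X,Z)=\sigma(X,Y)\sigma(Y,Z)$.

The space $X\cap Z$ is a hyperplane of $X\cap Y$. Choose the bases above so that it is spanned by $x_{i+2},\dots,x_d$. Adding multiples of $x_{i+1}$ to $y_1,\dots,y_i$, we may assume that these vectors lie in $Z$. Then $Z$ has a basis $y_1,\dots,y_i,z,x_{i+2},\dots,x_d$. Since $f(x_{i+1},y_h)=0$ for all $h$, the determinant for $(X,Z)$ is the determinant for $(X,Y)$ times $f(x_{i+1},z)$. The latter factor is the determinant for $(Y,Z)$. The scalar $\alpha'$ occurs twice in $\sigma(X,Y)\sigma(Y,Z)$, so the identity follows.

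Now take an edge $X=T+\langle e\rangle$, $Y=T+\langle e'\rangle$ with $f(e,e')=1$. Then $T^\perp/T=\langle e,e'\rangle\perp U$, where $U$ is anisotropic of dimension $0$, $2$ or $1$ in the three cases. The common neighbors of $X$ and $Y$ are the spaces $T+\langle z\rangle$ with $z=ae+e'+c$ isotropic, $a\neq0$ and $c\in U$. The corresponding triangle has sign $\chi(f(e,e')f(e',z)f(z,e))=\chi(a)$.

In the first two cases each $a\neq0$ allows the same number of vectors $c$, namely $1$ and $q+1$ respectively. Hence $\lambda_1=\lambda_2$. In the Hermitian case the condition is $f(c,c)=-(a+\bar a)$. It has one solution if $a+\bar a=0$, and $q+1$ solutions otherwise. Thus
$$\lambda_1-\lambda_2=-q\sum_{a\neq0,\ a+\bar a=0}\chi(a)=\pm q(q-1),$$
because the sum runs over a coset of $\F_q^*$, on which $\chi$ is constant. Since $\lambda_1+\lambda_2=s-1$, the table follows.
\end{proof}

\subsection{Parameters of the schemes}

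We put $l=\lambda_1-\lambda_2$. The count in the next proof is the one used for $C_d(q)$ in \cite{MW}.

\begin{thm}\label{scheme}
For each graph in the table, the relations $R_i^{\pm}$ form an association scheme with $2d+1$ classes. Its parameters are determined by those of $\Gamma$ and by
\begin{equation}\label{rec}
S_1S_i=b_{i-1}S_{i-1}+l\,[i]\,S_i+c_{i+1}S_{i+1}\qquad(0\leq i\leq d),
\end{equation}
where $S_{-1}=S_{d+1}=0$.
\end{thm}

\begin{proof}
The $(x,y)$ entry of $S_1S_i$ is the sum of $\sigma(x,z)\sigma(z,y)$ over the neighbors $z$ of $x$ at distance $i$ from $y$. If $\partial(x,y)=i\pm1$, then $x,y,z$ lie on a geodesic, and each term equals $\sigma(x,y)$.

If $\partial(x,y)=i$, the vertices $z$ lie on the $[i]$ lines through $x$ that contain a vertex $w$ at distance $i-1$ from $y$. On such a line $\sigma(z,y)=\sigma(z,w)\sigma(w,y)$ and $\sigma(x,y)=\sigma(x,w)\sigma(w,y)$. So the term for $z$ is $\sigma(x,y)$ times the sign of the triangle $xzw$. Each line therefore contributes $l\sigma(x,y)$, which proves \eqref{rec}.

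It follows that the $S_i$ span the algebra generated by $S_1$. The adjacency matrix of $R_i^\pm$ is
$$A_i\otimes\tfrac12J_2\ \pm\ S_i\otimes(I_2-\tfrac12J_2).$$
The two tensor factors on the right are orthogonal idempotents, so these matrices span an algebra.
\end{proof}

For ${}^2A_{2d}(q)$ we denote this scheme by $\mathcal{U}_d(q)$. For $C_d(q)$ it is the Moorhouse--Williford scheme, which we denote by $\mathcal{S}_d(q)$. The next proof covers both, but the result for $\mathcal{S}_d(q)$ is from \cite{MW}.

\begin{thm}\label{Qpoly}
Let $q$ be an odd prime power and $d\geq1$. The scheme $\mathcal{U}_d(q)$, on $2\prod_{j=1}^d(q^{2j+1}+1)$ vertices, is $Q$-polynomial and $Q$-bipartite. The idempotent $E_1$ has rank $(q^{2d+1}+1)/(q+1)$ and cosine $\pm q^{-i}$ on $R_i^\pm$. The eigenvalue of $R_1^+$ on $E_j$ is
$$\frac{q^{2d+3-j}-q^j-\alpha_j}{q^2-1}\qquad(0\leq j\leq2d+1),$$
where $\alpha_j=q^3-1$ for even $j$ and $\alpha_j=q^2-q$ for odd $j$.
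\end{thm}

\begin{proof}
Put $\rho=b^{-1/2}$. For both $\mathcal{U}_d(q)$ and $\mathcal{S}_d(q)$ we have $l=s\rho-\rho^{-1}$. Let $G$ be the matrix with entry $\pm\rho^i$ on $R_i^\pm$, and let $B$ be the adjacency matrix of $R_1^+$. Put $\alpha_j=s-1$ for even $j$ and $\alpha_j=l$ for odd $j$.

By \eqref{rec} and the corresponding recurrence for the $A_i$, the entry of $BG^{\circ j}$ on $R_i^+$ is
$$[i]\rho^{(i-1)j}+\alpha_j[i]\rho^{ij}+s([d]-[i])\rho^{(i+1)j}.$$
The entry on $R_i^-$ is $(-1)^j$ times this. Since $[i]=(\rho^{-2i}-1)/(b-1)$, we obtain
$$BG^{\circ j}=(s[d]\rho^j-\nu_j)\,G^{\circ j}+\nu_j\,G^{\circ(j-2)},\qquad \nu_j=\frac{\rho^{-j}+\alpha_j-s\rho^j}{b-1}.$$
Here $\nu_0=0$, and $\nu_1=0$ by the value of $l$. Also, the matrix of $R_0^-$ multiplies $G^{\circ j}$ by $(-1)^j$. This matrix and $B$ generate the Bose--Mesner algebra, so (Q) applies.

The matrix of $R_0^-$ acts on $E_j$ as $(-1)^j$, so the scheme is $Q$-bipartite. The eigenvalue of $B$ on $E_j$ is $s[d]\rho^j-\nu_j$, which gives the stated formula. Finally, the valencies $k_i$ of $\Gamma$ satisfy $\sum_ik_it^i=\prod_{j=0}^{d-1}(1+sb^jt)$. Hence the rank of $E_1$ is
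$$\frac{\sum_i k_i}{\sum_i k_i\rho^{2i}}=\frac{1+sb^{d-1}}{1+s/b}.\qedhere$$
\end{proof}

For example, $\mathcal{U}_2(3)$ is a $5$-class scheme on $13664$ unit vectors in $\mathbb{R}^{61}$, and here $S_1$ has spectrum $90^{61},\,6^{5490},\,(-30)^{1281}$. By (F4), $\mathcal{U}_d(q)$ is not $P$-polynomial for $d\geq3$.

\subsection{Uniqueness}

\begin{lemma}\label{rigid}
Let $\sigma$ be a geodesic signing of a dual polar graph. If all triangles in some line are positive, then $\sigma$ can be switched to the all-positive signing.
\end{lemma}

\begin{proof}
Two disjoint lines in a quad are joined by a perfect matching $x\mapsto x'$. Comparing the two geodesics $x,y,y'$ and $x,x',y'$ gives $\sigma(x,y)\sigma(x',y')=\sigma(x,x')\sigma(y,y')$. So corresponding triangles in the two lines have the same sign.

If $L$ and $L'$ intersect, their quad has $sb^2$ lines disjoint from $L$, and only $sb$ of these meet $L'$. Thus some line of the quad is disjoint from both. By connectivity, all triangles of $\Gamma$ are positive.

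Fix a vertex $v$ and switch so that $\sigma(v,x)=1$ for all $x$. An edge whose ends have different distances from $v$ is now positive. Any other edge forms a triangle with a vertex nearer to $v$, so it is positive too.
\end{proof}

\begin{thm}\label{unique}
A dual polar graph of diameter $d\geq3$ has a nontrivial geodesic signing if and only if it appears in the table. This signing is then unique up to switching and negation.
\end{thm}

\begin{proof}
Lemma \ref{maslov} gives existence. Conversely, let $\sigma$ be a nontrivial geodesic signing. By Lemma \ref{rigid}, applied to $\pm\sigma$, every line contains triangles of both signs.

Let $\mathcal{G}$ be the quasisimple group $Sp$, $SU$ or $\Omega$ of the polar space. If $g\in\mathcal{G}$ fixes some line pointwise, then Lemma \ref{rigid} applies to the product $\sigma\sigma^g$. So $g$ preserves the signs of all triangles. These elements form a normal subset of $\mathcal{G}$. This subset contains the unipotent radical of the stabilizer of a line, so it is not central, and therefore it generates $\mathcal{G}$. Hence $\mathcal{G}$ preserves the signs of all triangles.

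The signs on a line $L$ thus form a nontrivial two-graph, invariant under the doubly transitive group that the stabilizer of $L$ induces on $L$. This two-graph is regular, so it has an even number of points \cite{T77}. Thus $q$ is odd. The induced group contains
\begin{itemize}
\item $PGL_2(q)$ for $B_d(q)$ and ${}^2A_{2d-1}(q)$,
\item $PSL_2(q)$ for $C_d(q)$, and $PSL_2(q^2)$ for ${}^2D_{d+1}(q)$,
\item $PSU_3(q)$ for ${}^2A_{2d}(q)$.
\end{itemize}
In the first case, any determinant or spinor norm on $T^\perp/T$ can be compensated on the $(d-1)$-space $T$ that defines $L$. The group $PGL_2(q)$ is transitive on unordered triples, and so is $PSL_2(q)$ for $q\equiv3\pmod4$. This leaves only the graphs in the table.

In these cases the two-graph is unique up to complement, as is known from \cite{T92}. We recall the reason. The groups $PSL_2(q)$ and $PSL_2(q^2)$ have at most two orbits on triples. For $K=PSU_3(q)$, consider the signed permutation matrices that induce elements of $K$ and commute with the Seidel matrix of the two-graph. They form a central extension of $K$ by $\{\pm1\}$. This extension splits, since $K$ is perfect with Schur multiplier of odd order. So the Seidel matrix commutes with a representation induced from a $\pm1$-valued character of a point stabilizer. By double transitivity, the character determines the matrix up to switching and sign. The trivial character gives a trivial two-graph. There is only one other character, as the stabilizer has a normal subgroup of odd order with cyclic quotient.

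So $\sigma$ or $-\sigma$ agrees with the signing of Lemma \ref{maslov} on the triangles of $L$. Applying Lemma \ref{rigid} to the product finishes the proof.
\end{proof}

\section{Necessary conditions for $Q$-bipartite double covers}\label{nec}

From now on, $\X$ is a $Q$-bipartite scheme whose quotient is the scheme of a distance-regular graph $\Gamma$, with $k\geq3$ and $d\geq3$. For vertices of $\X$, we let $\partial(x,y)$ be the distance between their fibers. There are distinct numbers $w_0=1,w_1,\dots,w_d\geq0$ with $|\ip xy|=w_{\partial(x,y)}$. We do not assume that they decrease.

Let $m$ be the rank of $E_2$. Let $u_0,\dots,u_d$ be the cosines of the corresponding $Q$-polynomial idempotent of $\Gamma$, whose eigenvalue is $ku_1$. Put $g_i=w_i^2$ and $\eta=1/n$. Since $G\circ G$ is a combination of $E_0$ and $E_2$, we have
\begin{equation}\label{square}
g_i=\eta+(1-\eta)u_i,\qquad m+1\leq\tfrac12n(n+1).
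\end{equation}
For $\ip xy=w_2$ and $\varepsilon=\pm1$, let $Z^\varepsilon=\{z:\ip xz=w_1,\ \ip yz=\varepsilon w_1\}$. The sizes of these two sets are intersection numbers of $\X$. If $w_1\neq0$, they sum to $c_2$.

\begin{defn}
We call $\X$ coherent if $w_1\neq0$ and one of $Z^+,Z^-$ is empty.
\end{defn}

If $w_2=0$, then replacing $y$ by $-y$ shows that $|Z^+|=|Z^-|$. So a coherent scheme has $w_2\neq0$.

\begin{lemma}\label{ineq}
If $\X$ is not coherent, then $w_1^2\leq w_2(1-w_2)$.
\end{lemma}

\begin{proof}
We may assume that $w_1\neq0$, so $Z^+$ and $Z^-$ are both nonempty. Take $v$ with $\ip vx=w_1$ and $\ip vy=\varepsilon'w_3$, where $\varepsilon'=\pm1$. Every $z\in Z^\varepsilon$ has $\partial(v,z)=2$, so $\ip vz=\pm w_2$. By \eqref{mean}, the mean of $\ip vz$ over $Z^\varepsilon$ is
\begin{equation}\label{avg}
\frac{w_1(w_1+\varepsilon\varepsilon'w_3)}{1+\varepsilon w_2}.
\end{equation}
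If $\varepsilon'=-1$ is possible for some $x,y,v$, then the case $\varepsilon=-1$ gives $w_1(w_1+w_3)\leq w_2(1-w_2)$, and we are done.

Otherwise $w_3>0$ and always $\varepsilon'=1$, and the case $\varepsilon=1$ shows that $w_2>0$. So any three vertices at mutual distances $1,2,3$ have a positive product of inner products. Applying this to $y,z,v$ gives $\ip vz=\varepsilon w_2$ for all $z\in Z^\varepsilon$. Now \eqref{avg} becomes
$$w_1(w_1+\varepsilon w_3)=\varepsilon w_2(1+\varepsilon w_2)\qquad(\varepsilon=\pm1).$$
Adding the two equations gives $w_1^2=w_2^2$, a contradiction.
\end{proof}

This inequality forces the dimension $n$ to be small in terms of Leonard's parameter $\beta$, while integrality of the eigenvalues forces $k$ to be large. The next proof compares the two bounds. It is the only place where a large diameter is needed.

\begin{thm}\label{coherent}
If $d\geq60$, then $\X$ is coherent.
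\end{thm}

\begin{proof}
Suppose not. Lemma \ref{ineq} gives $g_1\leq\frac14$ and $w_2\geq g_1+w_2^2\geq g_1+g_1^2$. Hence
\begin{equation}\label{lower}
g_2\geq g_1^2+2g_1^3.
\end{equation}
By (F2) we have $m\geq22$, so $n\geq7$ by \eqref{square}. Put $\delta=\max\{g_1,\frac1{n-1}\}$, so that $\delta\leq\frac14$.

\medskip
\noindent\textit{Step 1: $g_i\leq3\delta$ for $1\leq i\leq d-1$.}
The cosine recurrence $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=ku_1u_i$ gives
$$c_ig_{i-1}+a_ig_i+b_ig_{i+1}=k\big(u_1g_i+(1-u_1)\eta\big)\qquad(0\leq i\leq d).$$
The right side is an affine function of $g_i\in[0,1]$. Its values at $1$ and $0$ are $kg_1$ and $k(1-g_1)/(n-1)$, so it is at most $k\delta$. All terms on the left are nonnegative. Using the equations for $i-1$, $i$ and $i+1$, we see that each of $b_{i-1}g_i$, $a_ig_i$ and $c_{i+1}g_i$ is at most $k\delta$. The claim follows, since $b_{i-1}+a_i+c_{i+1}\geq k$.

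\medskip
\noindent\textit{Step 2: a lower bound on $k$.}
The eigenvalues $\theta_j$ of $\Gamma$ are distinct integers, so the number $\beta$ of (F1) is rational. If $\beta\in\{0,\pm1\}$, the recurrence gives $\theta_{12}=\theta_0$, which is false. If $\beta=\pm2$, it shows that $g_{2i}$ is a polynomial in $i$ of degree at most $2$. Interpolation then gives
$$g_2=\tfrac1{450}(406g_0+58g_{30}-14g_{60})\geq\tfrac{392}{450}>\tfrac34,$$
contrary to Step 1. So $\beta\notin\{0,\pm1,\pm2\}$.

Let $\nu\geq1$ be the denominator of $\beta$, and put $h=\nu\max\{1,|\beta|-1\}$. Then $h\geq2$ and $|\beta+1|\leq h+2$. The numbers $\Delta_j=\theta_j-\theta_{j+1}$ for $0\leq j\leq59$ are nonzero integers of absolute value at most $2k$. By induction on $t$, the recurrence shows that $\nu^t$ divides $\Delta_j$ for $t\leq j\leq59-t$. In particular $|\Delta_{29}|,|\Delta_{30}|\geq\nu^{29}$.

Suppose $|\beta|>2$. If $|\Delta_{30}|\geq|\Delta_{29}|$, then induction gives $|\Delta_{j+1}|\geq(|\beta|-1)|\Delta_j|$ for $30\leq j\leq58$. Otherwise the same growth occurs from $\Delta_{29}$ down to $\Delta_0$. So, whether or not $|\beta|>2$, we have
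\begin{equation}\label{big}
2k\geq h^{29}.
\end{equation}

\medskip
\noindent\textit{Step 3: $n\leq\frac12(h+5)^3$.}
By (F1) we have $1-g_3=(\beta+1)(g_1-g_2)$. With Step 1 this gives
\begin{equation}\label{gap}
1-3\delta\leq(h+2)\,|g_1-g_2|.
\end{equation}

Suppose first that $u_1<0$. Then $g_1<\eta$, so $\delta=1/(n-1)$. Since $|g_1-g_2|\leq3\delta$, inequality \eqref{gap} gives $n\leq3h+10$, which suffices.

Now suppose that $u_1\geq0$. The cosine recurrence at $i=1$ can be written as
$$b_1(u_1^2-u_2)=(1-u_1)\big(1+(a_1+1)u_1\big).$$
So $u_2<u_1^2\leq u_1\leq g_1$. By \eqref{square}, this gives $g_2<g_1$ and $g_2<\eta+g_1^2$. The second inequality and \eqref{lower} give $2g_1^3<1/n$. The first gives $|g_1-g_2|\leq\delta$, so $\delta\geq1/(h+5)$ by \eqref{gap}. If $\delta=g_1$, then $n<\frac12(h+5)^3$. If $\delta=1/(n-1)$, then $n\leq h+6$. This proves the claim.

\medskip
Since $h\geq2$, Step 3 gives $n+1<22h^3$. By (F2) and \eqref{square},
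$$2k<(m+1)^2<\tfrac14(n+1)^4<2^{16}h^{12}\leq h^{28}.$$
This contradicts \eqref{big}.
\end{proof}

Assume now that $\X$ is coherent. Choose $\rho_1\in\{w_1,-w_1\}$, and let $\hat\Gamma$ be the graph in which $x\sim z$ when $\ip xz=\rho_1$. It is a double cover of $\Gamma$.

\begin{lemma}\label{cosines}
There are real numbers $\kappa$ and $\rho_0=1,\rho_1,\dots,\rho_d$, with $\rho_{i-1}+\rho_{i+1}=\kappa\rho_i$ for $1\leq i<d$, such that the ends of every path in $\hat\Gamma$ covering a geodesic of length $i$ have inner product $\rho_i$. Moreover, $\rho_i\neq0$ for $i<d$.
\end{lemma}

\begin{proof}
For $i=2$ the claim is the definition of coherence, with $\rho_2=\pm w_2$. If $\ip xy=\rho_2$, then by \eqref{mean} the common neighbors of $x$ and $y$ in $\hat\Gamma$ have mean $(x+y)/\kappa$, where $\kappa=(1+\rho_2)/\rho_1$.

Suppose the claim holds up to length $i\geq2$, and let $x_0,\dots,x_{i+1}$ cover a geodesic. For each common neighbor $z$ of $x_{i-1}$ and $x_{i+1}$, the path $x_0,\dots,x_{i-1},z$ also covers a geodesic, so $\ip{x_0}z=\rho_i$. Taking the mean gives $\ip{x_0}{x_{i+1}}=\kappa\rho_i-\rho_{i-1}$, which completes the induction.

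If $\rho_i=0$ with $i<d$, then $\rho_{i+1}=-\rho_{i-1}$. This is impossible, since the numbers $|\rho_j|=w_j$ are distinct.
\end{proof}

We extend the recurrence by one step in each direction. It implies that
$$\Omega=\rho_i^2-\rho_{i-1}\rho_{i+1}$$
does not depend on $i$, so $\Omega=\rho_1^2-\rho_2$.

Suppose that $\ip vx=\rho_i\neq0$. By Lemma \ref{cosines}, as $z$ runs over the neighbors of $x$ in $\hat\Gamma$, the inner product $\ip vz$ takes the values
\begin{equation}\label{values}
\rho_{i-1},\quad\rho_i,\quad-\rho_i,\quad\rho_{i+1}\qquad\text{with multiplicities}\qquad c_i,\quad a_i^+,\quad a_i^-,\quad b_i.
\end{equation}
Here $a_i^\pm$ are intersection numbers of $\X$ with sum $a_i$. Following \cite{CW}, we write $\lambda_1=a_1^+$ and $\lambda_2=a_1^-$. Changing the sign of $\rho_1$ interchanges $\lambda_1$ and $\lambda_2$.

In the next two sections we isolate single terms of \eqref{values} by summing a cubic that vanishes on the others. Vanishing polynomials are used in a similar way in \cite{LMMST}.

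\section{The case $\lambda_1\lambda_2=0$}

\begin{thm}\label{zero}
Suppose that $\X$ is coherent, $d\geq5$ and $\lambda_1\lambda_2=0$. Then $\X$ is the scheme of $H(D,2)$, $\frac12H(2D,2)$ or $J(2D,D)$ with $D\in\{2d,2d+1\}$, or the bipartite double of the scheme of ${}^2A_{2d-1}(q)$.
\end{thm}

\begin{proof}
Choose the sign of $\rho_1$ so that $\lambda_2=0$, and let
$$F(r,t)=(t-r)(t^2-\kappa rt+r^2-\Omega).$$
The roots of $F(\rho_i,t)$ are $\rho_{i-1}$, $\rho_i$ and $\rho_{i+1}$. Every monomial of $F$ has total degree $1$ or $3$. So by Lemma \ref{balance}(a) there is an odd polynomial $\Phi$ of degree at most $3$ with
$$\sum_{z\sim x}F(\ip vx,\ip vz)=\Phi(\ip vx)$$
for all $v,x$. By \eqref{values},
$$\Phi(\rho_i)=-2a_i^-\rho_i(\rho_i+\rho_{i-1})(\rho_i+\rho_{i+1})\qquad(0\leq i<d).$$
Since $a_0^-=a_1^-=0$, the polynomial $\Phi$ vanishes at $\pm1$ and $\pm\rho_1$, so $\Phi=0$. The factors other than $a_i^-$ are nonzero for $1\leq i<d$. Hence $a_i^-=0$ for all $i<d$.

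Suppose that $\rho_d=0$ or $a_d^->0$. List the relations of $\X$ as $\rho_0,\dots,\rho_d,-\rho_d,\dots,-\rho_0$, with $0$ listed only once. In this order the intersection matrix of $\hat\Gamma$ is irreducible and tridiagonal. So $\hat\Gamma$ is distance-regular of diameter $2d$ or $2d+1$, with scheme $\X$, and (F4) applies.

Otherwise $\rho_d\neq0$ and $a_d^-=0$. Fix $v$, and let $Y$ be the set of vertices $x$ with $\ip vx\in\{\rho_0,\dots,\rho_d\}$. Then $Y$ contains one vertex of each fiber and is closed under adjacency in $\hat\Gamma$. So $Y$ induces a copy of $\Gamma$, and Lemma \ref{cosines} gives $\ip xy=\rho_{\partial(x,y)}$ for $x,y\in Y$. Thus $\X$ is the bipartite double of the scheme of $\Gamma$, that is, its direct product with the scheme on two points.

By Lemma \ref{balance}(a), the Gram matrix of $Y$ satisfies (Q). So $\Gamma$ is $Q$-polynomial with cosines $\rho_i$. This structure differs from the one with cosines $u_i$, since otherwise the $d+1$ numbers $\rho_i$ would all satisfy $t^2=\eta+(1-\eta)t$. Now (F3) applies. The graph $\Gamma$ is not $H(d,2)$, since there $\rho_d=\pm1$. If $\Gamma$ is the halved or folded $(2d+1)$-cube, the bipartite double of its scheme is the scheme of $H(2d+1,2)$. The remaining possibility is ${}^2A_{2d-1}(q)$.
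\end{proof}

\section{The case $\lambda_1\lambda_2\neq0$}

The first part of the next proof is a signed version of Terwilliger's count of kites \cite{Ter95}.

\begin{thm}\label{nonzero}
Suppose that $\X$ is coherent, $d\geq3$ and $\lambda_1\lambda_2\neq0$. Then $\X$ is isomorphic to $\mathcal{S}_d(q)$ with $q\equiv1\pmod4$, or to $\mathcal{U}_d(q)$ with $q$ odd.
\end{thm}

\begin{proof}
Take $\rho_1=\rho>0$. Let $v,x,y$ be any path in $\hat\Gamma$ that covers a geodesic, so $\ip vy=\rho_2$. For $\varepsilon=\pm1$ put $r=\varepsilon\rho$, and consider the nonempty set
$$Z=\{z:\ip xz=\rho,\ \ip yz=r\}.$$
Each $z\in Z$ has $\partial(v,z)\in\{1,2\}$. If $\partial(v,z)=2$, then $v,x,z$ covers a geodesic, so $\ip vz=\rho_2$. If $\partial(v,z)=1$, then $y,\varepsilon z$ extends to a path that covers a geodesic and ends in the fiber of $v$. This path ends at $v$, because $\ip vy=\rho_2\neq0$. So in this case $\ip vz=r$.

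Let $t$ be the proportion of $z\in Z$ with $\partial(v,z)=1$. By \eqref{mean},
$$tr+(1-t)\rho_2=\frac{r(r+\rho_2)}{1+r}.$$
This can be rewritten in the two forms
$$t(r-\rho_2)=\frac{\Omega}{1+r},\qquad(1-t)(r-\rho_2)=\frac{r(1-\rho_2)}{1+r}.$$
The second shows that $t\neq1$. Dividing, we get $\Omega/r=(1-\rho_2)t/(1-t)\geq0$. This holds for both $r=\rho$ and $r=-\rho$, so $\Omega=0$, and then $t=0$. Therefore $\rho_i=\rho^i$ for all $i$, and $\Gamma$ has no induced $K_{1,1,2}$.

Put $b=\rho^{-2}>1$. For $r=\rho^i$, the four values in \eqref{values} are $r/\rho$, $r$, $-r$ and $\rho r$. Pick one of the first three, and call its multiplicity $N_i$. Let $F(r,t)$ be the homogeneous cubic in $r,t$ that is monic in $t$ and vanishes at the other three values. For $\ip vx=r$, the sum of $F(r,\ip vz)$ over the neighbors $z$ of $x$ is $CN_ir^3$, where $C\neq0$ does not depend on $i$.

By Lemma \ref{balance}(a), this sum is an odd polynomial in $r$ of degree at most $3$. It vanishes at $r=1$, since $N_0=0$. So it is a multiple of $r(1-r^2)$, and $N_i$ is proportional to $r^{-2}-1=b^i-1$. Thus
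$$c_i=[i],\qquad a_i^+=\lambda_1[i],\qquad a_i^-=\lambda_2[i]\qquad(0\leq i\leq d).$$
In particular $b=c_2-1$ is an integer, so $b\geq2$. By (F5), $\Gamma$ is a dual polar graph.

Choose one vector in each fiber, and give each edge of $\Gamma$ the sign of the inner product of its ends. By Lemma \ref{cosines} this signing is geodesic, and the relations of $\X$ are the $R_i^\pm$. The signing is nontrivial, since triangles of both signs occur. By Theorem \ref{unique}, $\X$ is one of the three schemes of Theorem \ref{scheme}.

It remains to exclude ${}^2D_{d+1}(q)$. In Lemma \ref{balance}(a) we have $P_1(t)=k\rho t$ for $\hat\Gamma$. Evaluating at $t=\rho$ gives $1+(\lambda_1-\lambda_2)\rho+b_1\rho^2=k\rho^2$, so
$$\lambda_1-\lambda_2=s\rho-\rho^{-1}.$$
For ${}^2D_{d+1}(q)$ the left side is $0$ and the right side is $q^{3/2}-q^{1/2}$, which is impossible.
\end{proof}

The hypotheses of Theorem \ref{nonzero} depend only on the intersection numbers, so we have the following.

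\begin{cor}
For $d\geq3$, the schemes $\mathcal{S}_d(q)$ and $\mathcal{U}_d(q)$ are determined up to isomorphism by their parameters.
\end{cor}

\section{The classification}

\begin{thm}\label{main}
Let $\X$ be a $Q$-bipartite association scheme whose quotient is the scheme of a distance-regular graph of valency at least $3$ and diameter $d\geq60$. Then $\X$ is isomorphic to one of the following, and all of these occur.
\begin{enumerate}
\item The scheme of $H(D,2)$, $\frac12H(2D,2)$ or $J(2D,D)$, where $D\in\{2d,2d+1\}$.
\item The bipartite double of the scheme of ${}^2A_{2d-1}(q)$, where $q$ is a prime power.
\item The Moorhouse--Williford scheme $\mathcal{S}_d(q)$, where $q\equiv1\pmod4$ is a prime power.
\item The scheme $\mathcal{U}_d(q)$, where $q$ is an odd prime power.
\end{enumerate}
\end{thm}

\begin{proof}
The scheme $\X$ is coherent by Theorem \ref{coherent}, so Theorem \ref{zero} or Theorem \ref{nonzero} applies. The schemes in the first three items are known to be $Q$-bipartite with distance-regular quotient \cite{DT,MMW,MW}. For the fourth item this is Theorem \ref{Qpoly}.
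\end{proof}

In particular, if the Bannai--Ito conjecture holds, then this list contains every $Q$-bipartite scheme with sufficiently many classes whose quotient is primitive and is not a polygon.

\section{Open Problems}

\begin{itemize}
\item Find the smallest diameter for which Theorem \ref{main} holds. By Theorems \ref{zero} and \ref{nonzero}, any further example with $d\geq5$ must fail to be coherent.

\item Determine the schemes generated by double covers of the classical distance-regular graphs that are neither $Q$-bipartite nor geodesic. The $C_4$-free double cover of the cube is one example.

\item Decide whether the quotient of a $Q$-bipartite scheme with sufficiently many classes is always $P$-polynomial.
\end{itemize}

\end{document}
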